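# Sharp nonparametric sensitivity analysis for direct, indirect and path-specific effects with unmeasured confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimates of direct and indirect effects are biased when an unmeasured variable affects the exposure, the mediators and the outcome. For linear regressions, Zhang and Ding (2022) bound this bias sharply, using one partial $R^2$ for each factor of the directed acyclic graph. They pose the corresponding problem for general mediation analysis. We solve it for finite-valued exposures and bounded outcomes. The confounder is arbitrary and may modify every effect, and there may be any number of exposures and causally ordered mediators. Each observed variable has one sensitivity parameter, an information-based partial $R^2$ that agrees with the usual one under normality. For every observed distribution with overlap, we show that the sharp bound on any contrast of path-specific or longitudinal means is obtained by minimizing the output of a backward recursion over Lagrange multipliers. With continuous mediators, we characterize exactly which sequences of latent propensity scores can occur. The joint identified set of any finite collection of effects is then compact and convex, and all bounds are attained. Under weak confounding, the influence function is an optimal multiplier to first order. In a randomized trial with a continuous mediator and a binary outcome, the bounds reduce to a concave envelope in the plane.

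**Keywords:** edge g-formula; mutual information; natural direct effect; omitted-variable bias; partial identification; robustness value

## 1. Introduction

### 1.1. Mediation analysis and unmeasured confounding

Natural direct and indirect effects (Robins and Greenland, 1992; Pearl, 2001) and path-specific effects (Avin et al., 2005) describe causal mechanisms without a linear model. Their usual identification formulas require all confounders to be measured. Randomizing the exposure does not ensure this, because the mediators remain observational.

Zhang and Ding (2022) develop a sensitivity analysis for the linear approach of Baron and Kenny (1986) with two desirable properties. Its parameters are *natural*: each measures the dependence between the confounder and one variable given that variable's predecessors, so none conditions on a collider. Its bounds are also *sharp*. They leave open a method with these properties for general definitions of mediation, and a method for path-specific effects.

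The closest nonparametric results cover parts of this problem. Ding and VanderWeele (2016) give sharp bounds for mediator–outcome confounding in terms of maximal risk ratios, one of which conditions on the mediator. Frauen et al. (2023) bound path-specific effects under a generalized marginal sensitivity model that excludes mediator–outcome confounding. Tan (2023) studies time-varying exposures under density-ratio constraints. Ohnishi and Li (2026) assume a randomized exposure and derive a variance bound that is sharp within a stratum; the aggregate bound is sharp over a rectangular class of sensitivity functions. Tchetgen Tchetgen and Shpitser (2012) and Ou et al. (2026) work with user-specified sensitivity functions.

Chernozhukov et al. (2022) extend the $R^2$ bounds of Cinelli and Hazlett (2020) to linear functionals of a nonparametric regression. For a direct effect in a trial, their parameter again conditions on the mediator. When the exposure is also confounded, the target involves nested regressions. Information measures have been used for total effects by Geiger et al. (2014), Jung and Kang (2026) and Breunig (2026).

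The general problem is difficult because one confounder acts at every stage. Its effect on one variable changes its conditional distribution at all later variables, and a cross-world mean combines several exposure histories. Worst cases computed separately by stage or by stratum therefore need not be compatible with each other or with the data.

### 1.2. Our contributions

First, Theorem 1 replaces an arbitrary confounder by a sequence of latent propensity scores. With continuous mediators, every such sequence that satisfies simple linear conditions and has finite information cost comes from an actual confounder with exactly that cost. The joint identified set is thus described by a convex program.

Second, Theorem 2 gives the sharp bounds for mediators of any type. It covers confounded and time-varying exposures, and it treats contrasts directly. To the best of our knowledge, these are the first sharp nonparametric bounds for general path-specific effects under natural $R^2$-type parameters for all variables.

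Third, Theorem 3 gives the exact first-order size of the worst bias under weak confounding.

Finally, Corollary 2 determines how the natural parameter relates to the collider parameter in a trial with a continuous mediator: they yield the same identified set. In the linear theory, a weak exposure–mediator association protects the estimated direct effect. No such protection exists in general.

### 1.3. Overview for practitioners

The analyst bounds how much the confounder would improve the prediction of each variable from its predecessors. The method then answers two questions.

- (P1) Which values of the effect are compatible with the data and these bounds?
- (P2) How large must a common bound be before the sign of the effect is no longer determined?

Theorem 2 answers (P1), and Corollary 1 answers (P2). For a trial with a binary outcome, Section 5 gives a formula that needs only two fitted binary regressions and no model for the mediator density.

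### 1.4. Notation and definitions

All variables take values in standard Borel spaces. We write $\mathrm{KL}(\cdot\|\cdot)$ for relative entropy, $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information, and $\|\cdot\|_1$ for the $L^1$ norm of a vector or signed measure. Let $\mathrm{ent}(w)$ be the entropy of a probability vector $w$, and write $\mathrm{ent}(t)$ when $w=(t,1-t)$. Logarithms are natural, and vector inequalities are coordinatewise.

The observed data are $O=(C,X_1,\dots,X_K,Y)\sim P$, listed in causal order, where $C$ contains the baseline covariates. Put $X_{K+1}=Y$. Each $X_k$ with $k\le K$ is either an *exposure*, which takes finitely many values, or a *mediator*. The latter term includes time-varying covariates, and a mediator may be a vector.

Let $A_k$ collect the exposures among $X_1,\dots,X_k$. It takes values in a product set $\mathcal A_k$ of size $N_k$. Let $H_k$ collect $C$ and the mediators among $X_1,\dots,X_k$. Thus $A_0$ is constant and $H_0=C$. Put $M_k=X_k$ at a mediator index, and let $M_k$ be constant at an exposure index, so that $H_k=(H_{k-1},M_k)$. For a probability vector $z$ on $\mathcal A_k$, let $z^-$ be its marginal on $\mathcal A_{k-1}$. At a mediator index, $z^-=z$.

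Let $p_k(\cdot\mid H_{k-1})$ be the law of $M_k$ given $H_{k-1}$, and let $\pi_k(a)=P(A_k=a\mid H_k)$. We fix versions for which $\pi_{k-1}=\int\pi_k^-\,dp_k$ everywhere. The mediators are *continuous* if $p_k(\cdot\mid h)$ has no atoms for every mediator index $k$ and every $h$. One conditionally continuous coordinate in each mediator suffices.

## 2. The nonparametric sensitivity model

### 2.1. Confounders and estimands

Throughout, assume observed overlap: $\pi_K(a)\ge\epsilon_0/N_K$ for all $a$ and some $\epsilon_0>0$. Fix $\epsilon\in(0,\epsilon_0)$. Let $\Delta_k$ be the set of probability vectors on $\mathcal A_k$ whose entries are at least $\epsilon/N_k$, and define $\Delta_k^\circ$ with strict inequalities. Proposition 3 below removes $\epsilon$ by taking a limit.

**Definition 1.** A *confounder* is a joint law of $(O,U)$ with $O\sim P$ whose *latent propensity scores*
$$e_k(a)=\mathrm{pr}(A_k=a\mid H_k,U)$$
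satisfy $e_K\in\Delta_K$ almost surely.

Since $e_{k-1}=E(e_k^-\mid H_{k-1},U)$, we have $e_k\in\Delta_k$ for all $k$. Write $e_{1:k}=(e_1,\dots,e_k)$, $e=e_{1:K}$ and $\pi=\pi_{1:K}$.

Every joint law of $(O,U)$ is generated by nonparametric structural equations with independent errors, in which $(C,U)$ comes first. In that model, let each mediator $X_k$ respond to an exposure history $a^k\in\mathcal A_k$, and let $Y$ respond to $a\in\mathcal A_K$. The resulting counterfactual mean is the edge g-formula (Shpitser and Tchetgen Tchetgen, 2016)
$$
\psi=E\int E(Y\mid a,h_K,U)\prod_{k\text{ mediator}}\mathrm{pr}(dm_k\mid a^k,h_{k-1},U),
$$
where the outer expectation is over $(C,U)$. By Bayes' rule, as in the weighting formulas of Tchetgen Tchetgen (2013) and Zhou (2022),
$$
\psi=E\left\{\frac{Y\,1(A_K=a)}{e_K(a)}\prod_{k\text{ mediator}}\frac{e_k(a^k)}{e_{k-1}(a^k)}\right\}.\tag{1}
$$

We therefore study all estimands of the form
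$$\tau=E\{F(O,e)\},$$
where $F$ is bounded, Borel, and Lipschitz in $e$ uniformly in $O$. For bounded $Y$, this class contains all linear combinations of the means (1). These include total effects, natural direct and indirect effects, the path-specific effects expressed by the edge g-formula, and effects of exposure sequences. An analysis that ignores $U$ targets $\tilde\tau=E\{F(O,\pi)\}$.

### 2.2. Natural sensitivity parameters

**Definition 2.** For $k=1,\dots,K+1$, let
$$I_k=I(X_k;U\mid C,X_1,\dots,X_{k-1}),\qquad R_k^2=1-\exp(-2I_k).$$

This is the conditional version of the measure of Linfoot (1957) and Kent (1983). The quantity $I_k$ is the expected gain in log likelihood from adding $U$ to the model for $X_k$, so it can be compared with the gain from a measured covariate. Under joint normality, if $X_k$ or $U$ is scalar, $R_k^2$ equals the squared norm of the corresponding $R$ parameter of Zhang and Ding (2022).

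The constraint $R_k^2\le\rho_k$ means $I_k\le r_k=-\tfrac12\log(1-\rho_k)$. For $r\in[0,\infty)^{K+1}$, the *identified set* consists of the values of $\tau$ over all confounders with $I=(I_1,\dots,I_{K+1})\le r$. Its supremum $\tau^+(r)$ and infimum $\tau^-(r)$ are the sharp bounds. Replacing $F$ by $-F$ turns lower bounds into upper bounds.

The latent propensity scores determine the collider parameters
$$J_k=I(A_k;U\mid H_k)=E\,\mathrm{KL}(e_k\|\pi_k),\qquad J_0=0.$$
The chain rule links them to the natural parameters.

**Proposition 1.** For $k\le K$, we have $I_k=I(M_k;U\mid H_{k-1})+J_k-J_{k-1}$.

## 3. The joint identified set with continuous mediators

We now eliminate $U$ and work with the scores alone.

**Definition 3.** A joint law of $(O,e)$ with $O\sim P$ and $e_k\in\Delta_k$ is *admissible* if, almost surely,

(a) $\mathrm{pr}(A_k=a\mid H_k,e_{1:k})=e_k(a)$ for all $k$ and $a$;

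(b) $e_k^-=e_{k-1}$ at each exposure index.

Its *costs* are $\tilde I_{K+1}=I(Y;e\mid A_K,H_K)$ and
$$
\tilde I_k=I(M_k;e_{1:k-1}\mid H_{k-1})+E\,\mathrm{KL}(e_k\|\pi_k)-E\,\mathrm{KL}(e_{k-1}\|\pi_{k-1}),\qquad k\le K.
$$

With one exposure and no mediator, condition (a) underlies the data-compatibility constraint of Dorn and Guo (2023).

**Theorem 1.**

(i) The scores of every confounder have an admissible law with $\tilde I\le I$.

(ii) Suppose the mediators are continuous. Every admissible law with finite costs is the law of $(O,e)$ for a confounder with $I=\tilde I$. The variable $U$ can be taken independent of $C$.

(iii) Suppose the mediators are continuous. For any estimands $F_1,\dots,F_d$ and any $r\ge0$, the joint identified set is
$$\left\{\big(EF_1(O,e),\dots,EF_d(O,e)\big):\ \text{the law of }(O,e)\text{ is admissible and }\tilde I\le r\right\}.$$
The objectives and conditions (a)–(b) are linear in the law, and the costs are convex. The identified set is compact and convex.

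The main step is (ii). A real confounder must make $e_k$ a function of $(H_k,U)$. For each value of $U$, this function must average over the mediator to $e_{k-1}$. Admissibility gives that identity only after averaging over the randomness in $e_k$. Lemma S2 couples the draws of $e_k$ at different mediator values so that the identity holds for almost every value of $U$, at no extra information cost.

Continuity cannot be dropped from (ii). If a mediator is constant, every confounder has $e_k=e_{k-1}$, whereas an admissible law need not.

## 4. Sharp bounds with arbitrary mediators

### 4.1. A backward recursion

Take $\lambda\in(0,\infty)^{K+1}$ and a bounded Borel function $f(O)$. They are Lagrange multipliers for the constraints $I\le r$ and $O\sim P$. Treating the scores as deterministic arguments in $\Delta_k^\circ$, start from
$$
V_K(h,e)=\lambda_{K+1}\sum_{a\in\mathcal A_K}e_K(a)\log E\left[\exp\left\{\frac{F(O,e)-f(O)}{\lambda_{K+1}}\right\}\,\middle|\,A_K=a,H_K=h\right].\tag{2}
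$$
For $k=K,\dots,1$, fix $H_{k-1}=h$ and $e_{1:k-1}$, and put
$$
W_k(m,z)=\lambda_k^{-1}V_k\{(h,m),(e_{1:k-1},z)\}-\mathrm{KL}\{z\|\pi_k(h,m)\}+\mathrm{KL}\{e_{k-1}\|\pi_{k-1}(h)\}.
$$
Define
$$
V_{k-1}(h,e_{1:k-1})=\lambda_k\sup_{q,\,z(\cdot)}\left[\int W_k\{m,z(m)\}\,q(dm)-\mathrm{KL}\{q\|p_k(\cdot\mid h)\}\right].\tag{3}
$$
The supremum is over laws $q$ of $M_k$ and Borel functions $z(\cdot)$ into $\Delta_k^\circ$ with $\int z(m)^-q(dm)=e_{k-1}$. Finally, let
$$B(\lambda,f)=E\{f(O)+V_0(C)\}.$$

**Theorem 2.** For mediators of any type and every $r>0$,
$$
\tau^+(r)=\inf_{\lambda>0,\ f}\ \{\lambda^{\mathrm T}r+B(\lambda,f)\}.\tag{4}
$$
For every $r\ge0$, each pair $(\lambda,f)$ gives a valid upper bound. If the mediators are continuous, (4) holds for every $r\ge0$, and some confounder attains $\tau^+(r)$.

An incomplete search over $(\lambda,f)$ therefore makes the bound conservative but does not invalidate it. At an exposure index, (3) is simply $\lambda_k\sup\{W_k(z):z^-=e_{k-1}\}$. For a finite-valued mediator it is a finite-dimensional problem. For a continuous mediator, the optimization over functions disappears.

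**Proposition 2.** At a mediator index,
$$
V_{k-1}(h,e_{1:k-1})\le\lambda_k\inf_{\eta\in\mathbb R^{N_k}}\log\int\sup_{z\in\Delta_k^\circ}\exp\{W_k(m,z)+\eta^{\mathrm T}(z-e_{k-1})\}\,p_k(dm\mid h),
$$
with equality if $p_k(\cdot\mid h)$ has no atoms.

For the mean (1), $V_k$ depends on $e_{1:k}$ only through $e_k$ and the product of the ratios accumulated so far. With one binary exposure, the latent state thus consists of two numbers, or three for a contrast of two means. This holds for any number of mediators and any dimension of $U$.

The overlap constant need not be treated as an additional sensitivity parameter.

**Proposition 3.** Let $Y$ be bounded, let $\tau$ be a linear combination of the means (1), and let $r>0$. As $\epsilon\downarrow0$, the bound (4) increases to the sharp bound in the model that requires only $I\le r$ and $e_K(a)>0$ almost surely for all $a$.

### 4.2. Special case: weak confounding

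Suppose $F$ has uniformly bounded first and second derivatives in $e$, as it does for (1). Let $1_{A_k}$ be the indicator vector of $A_k$, and define
$$
\gamma_k=E\{\nabla_{e_k}F(O,\pi)\mid H_k\},\qquad
\varphi(O)=F(O,\pi)+\sum_{k=1}^K\gamma_k^{\mathrm T}(1_{A_k}-\pi_k).
$$
This is the uncentered influence function of $\tilde\tau$, which the usual augmented weighting estimator averages. Put
$$\sigma(r)=\inf\{\lambda^{\mathrm T}r:\ \lambda>0,\ B(\lambda,\varphi)=\tilde\tau\}.$$

**Theorem 3.** For every $r>0$, we have $\sigma(r)<\infty$,
$$
\tau^+(r)\le\tilde\tau+\sigma(r),\qquad\text{and}\qquad\lim_{t\downarrow0}\frac{\tau^+(tr)-\tilde\tau}{t}=\sigma(r).
$$

The single choice $f=\varphi$ thus gives a bound that is always valid and is sharp to first order. As in the linear theory, the bias is at most of order $\max_kR_k^2$ when these parameters are small.

### 4.3. Report the sensitivity analysis results

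Suppose $\tilde\tau>0$. Following Cinelli and Hazlett (2020) and Zhang and Ding (2022), define the *robustness value* as the infimum of those $\rho\in(0,1)$ for which the sharp lower bound under $\max_kR_k^2\le\rho$ is nonpositive. Set it to one if there is no such $\rho$.

**Corollary 1.** Let $B^-$ be $B$ computed for $-F$. The robustness value equals $1-\exp\{-2\max(s^*,0)\}$, where
$$s^*=\sup_{\lambda>0,\ f}\ \frac{-B^-(\lambda,f)}{\lambda_1+\dots+\lambda_{K+1}}.$$

In practice the recursion uses a fitted law. The next result bounds the effect of the fitting error.

**Proposition 4.** Let $\hat P$ satisfy the observed overlap condition, and compute $\hat V_0$ from (2)–(3) using $\hat P$. Let $\kappa_k$ be the $P$-expected relative entropy of the true conditional law of $X_k$ given its predecessors, relative to the fitted one. Then, for all $r\ge0$, $\lambda>0$ and bounded $f$,
$$\tau^+(r)\le\lambda^{\mathrm T}(r+\kappa)+E_P\{f(O)+\hat V_0(C)\}.$$

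Suppose $(\hat P,\lambda,f)$ is chosen on a separate sample. The last term is then the mean of a known bounded variable, and Hoeffding's inequality gives an upper confidence limit for it. No unique optimizer is needed. The term $\lambda^{\mathrm T}\kappa$ must be bounded separately or be negligible. For bounded $\lambda$, it is negligible at the root-$n$ scale if $\kappa_k^{1/2}=o_p(n^{-1/4})$ for all $k$.

## 5. Illustration: a randomized exposure

### 5.1. Natural direct and indirect effects

Let $O=(C,A,M,Y)$, with binary $A$ and continuous $M$. Suppose $A$ is randomized given $C$, so that $I_1=0$. The means $E\{Y(0)\}$ and $E\{Y(1)\}$ are identified. The natural direct and indirect effects are $\psi-E\{Y(0)\}$ and $E\{Y(1)\}-\psi$, where $\psi=E\{Y(1,M(0))\}$.

For binary $Y$, write
$$x_0=P(A=1\mid M,C),\qquad v_0=P(A=1,Y=1\mid M,C).$$
On the trapezoid $\mathcal T=\{(x,v):\epsilon/2\le x\le1-\epsilon/2,\ 0\le v\le x\}$, define
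$$
\Gamma(x,v)=\frac{(1-x)v}{x\,P(A=0\mid C)}+\lambda_2\,\mathrm{ent}(x)+\lambda_3\,x\,\mathrm{ent}(v/x).
$$
Let $\mathrm{cav}\,\Gamma$ be its smallest concave majorant on $\mathcal T$.

**Corollary 2.**

(i) For any estimand, the identified set does not change if the natural constraint $I(M;U\mid A,C)\le r_2$ is replaced by the collider constraint $I(A;U\mid M,C)\le r_2$.

(ii) If $Y$ is binary and $r_2,r_3>0$, the sharp upper bound on $\psi$ is
$$
\tilde\psi+\inf_{\lambda_2,\lambda_3\ge0}\Big[\lambda_2r_2+\lambda_3r_3+E\{(\mathrm{cav}\,\Gamma-\Gamma)(x_0,v_0)\}\Big],
$$
where $\tilde\psi$ is the mediation formula that ignores $U$. Replacing $Y$ by $1-Y$ gives the lower bound.

Under complete randomization, $\Gamma$ is the same for all units. One convex hull for each $(\lambda_2,\lambda_3)$ then suffices, whatever the dimension of $M$.

### 5.2. Linear or arbitrary confounder: when does it matter?

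With a randomized exposure, the bias formula of Zhang and Ding (2022) for the direct-effect coefficient vanishes whenever $A$ and $M$ are uncorrelated given $C$. The natural direct effect behaves differently.

Let $M$ be standard normal, let $U$ be an independent fair sign, and put $S=U\,\mathrm{sign}(M)$. For $0<s<1-\epsilon$, specify the joint law by
$$\mathrm{pr}(A=1\mid M,U)=\mathrm{pr}(Y=1\mid A,M,U)=(1+sS)/2.$$
Then $A$ is independent of $U$, so this law can arise in a trial. Also, $A$ is independent of $M$, and
$$E(Y\mid A,M)=(1-s^2)/2+s^2A.$$
The observed regressions are exactly linear and attribute the whole effect $s^2$ to the direct path. Yet the law of $Y$ given $(A,M,U)$ does not involve $A$, so the natural direct effect is zero.

Both $I_2$ and $I_3$ are at most
$$\log2-\mathrm{ent}\Big(\frac{1+s}2\Big)=\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)}\le-\frac12\log(1-s^2),$$
so $R_2^2,R_3^2\le s^2$. For example, a confounder with both parameters at most $0.09$ can move an entire risk difference of $0.09$ from the indirect path to the apparent direct path.

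## 6. Discussion

Our results require finite-valued exposures and a bounded outcome, or a bounded transformation such as $1(Y\le y)$. They therefore do not contain the linear theory with continuous exposures as a special case. The general bound is variational. We have not studied its computational complexity or efficient estimation; Proposition 4 concerns validity only.

The confounders constructed for Theorem 1 may act irregularly as a function of the mediator. Sharpness shows that the $R_k^2$ alone cannot exclude them. If subject knowledge supports monotonicity or smoothness, narrower bounds may be available, and finding them is an open problem.

---

# Supplementary material

Section A.1 collects four lemmas. Sections A.2, A.3 and A.4 prove the theorems, propositions and corollaries, respectively.

## A. Proofs

### A.1. Some useful lemmas

We define $e_k$, $I_k(\mu)$ and $\tau(\mu)$ as before for a law $\mu$ of $(O,U)$ whose $O$-marginal need not be $P$. We say that $\mu$ has *overlap* if $e_K\in\Delta_K$ almost surely, and *strict overlap* if $e_K\in\Delta_K^\circ$ almost surely. Strict overlap implies $e_k\in\Delta_k^\circ$ for all $k$. A law $Q$ of $O$ alone is treated as having constant $U$. Put
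$$D_k(Q)=E_Q\,\mathrm{KL}\{Q(dx_k\mid C,X_{1:k-1})\,\|\,P(dx_k\mid C,X_{1:k-1})\}.$$

We use three consequences of the chain rule. First, if $\mu$ has $O$-marginal $P'$ and conditional laws $Q_u$ given $U=u$, then
$$E\,D_k(Q_U)=I_k(\mu)+D_k(P').\tag{S1}$$

Second, conditioning on a discrete label changes a conditional mutual information by at most the entropy of the label. For a finite mixture $\mu=\sum_bw_b\mu_b$, this gives
$$
I_k(\mu)\le\sum_bw_bI_k(\mu_b)+\mathrm{ent}(w),\qquad
\sum_bw_bI_k(\mu_b)\le I_k(\mu)+\mathrm{ent}(w).\tag{S2}
$$

Third, let $\mu^\sharp$ keep the law of $(H_K,U)$ and redraw $(A_K,Y)$ from $P(\cdot\mid H_K)$. Then
$$\sum_kI_k(\mu^\sharp)=I_\mu(H_K;U\mid C)\le I_\mu(O;U\mid C)=\sum_kI_k(\mu).\tag{S3}$$

**Lemma S1.** There is a constant $L$ such that $|\tau(\mu)-\tau(\mu')|\le L\|\mu-\mu'\|_1$ for all laws $\mu,\mu'$ with overlap on a common space.

*Proof.* Choose versions of the scores $e_k,e_k'$ that lie in $\Delta_k$ everywhere. Let $g,g'$ be the densities of $(H_k,U)$ under $\mu,\mu'$ with respect to a common measure. Then
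$$g\,|e_k(a)-e'_k(a)|\le|g\,e_k(a)-g'e'_k(a)|+|g'-g|\,e'_k(a).$$
Summing and integrating gives $E_\mu\|e_k-e'_k\|_1\le2\|\mu-\mu'\|_1$. The claim follows because $F$ is bounded and Lipschitz. ∎

The next lemma is related to purification (Dvoretzky et al., 1951). Its proof is a martingale construction in the spirit of balanced sampling (Deville and Tillé, 2004).

**Lemma S2.** Let $q$ be an atomless probability measure, and let $\mathsf K(dz\mid m)$ be a probability kernel into a compact subset of $\mathbb R^d$. Let $\xi=(\xi_1,\xi_2,\dots)$ be independent fair signs. There is a Borel function $\Phi(m,\xi)$ such that $\Phi(m,\xi)\sim\mathsf K(\cdot\mid m)$ for every $m$, and
$$\int\Phi(m,\xi)\,q(dm)=\iint z\,\mathsf K(dz\mid m)\,q(dm)\quad\text{almost surely}.\tag{S4}$$
If $q$ and $\mathsf K$ depend measurably on a parameter, $\Phi$ can be taken jointly Borel.

*Proof.* Embed the space of $m$ in $[0,1]$. Choose a Borel function $G$ such that $G(m,\zeta)\sim\mathsf K(\cdot\mid m)$ when $\zeta$ is a sequence of independent fair signs. Let $G_n(m,\zeta_{1:n})$ be its average over the signs after the $n$th. Then
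$$G_n-G_{n-1}=\zeta_n\,b_n(m,\zeta_{1:n-1})$$
for a bounded Borel function $b_n$ with values in $\mathbb R^d$.

Define signs $\zeta_n(m,\xi)=\xi_n\,s_n(m,\xi_{1:n-1})$ recursively, choosing $s_n\in\{-1,1\}$ so that
$$\int s_n(m,\xi_{1:n-1})\,b_n\{m,\zeta_{1:n-1}(m,\xi)\}\,q(dm)=0.\tag{S5}$$
The theorem of Hobby and Rice (1965) states that any $d$ functions integrable against an atomless measure on $[0,1]$ are orthogonal to some sign function with at most $d$ sign changes. Thus (S5) has a solution. The integral is continuous in the ordered vector of change points, which ranges over a compact set, and is Borel in all other arguments. The lexicographically smallest solution is therefore Borel.

For fixed $m$, the signs $\zeta_n(m,\xi)$ are independent and fair, because $s_n$ depends only on earlier coordinates of $\xi$. Hence $\Phi(m,\xi)=G\{m,\zeta(m,\xi)\}$ has the required law.

By (S5), $\int G_n\{m,\zeta_{1:n}(m,\xi)\}\,q(dm)=\int G_0\,dq$ for every $n$. Martingale convergence for each $m$ and bounded convergence give $E\int\|\Phi-G_n\|_1\,dq\to0$. This proves (S4). ∎

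The third lemma turns a law that nearly matches the data into an exact confounder. Its error bound does not depend on the size of $U$. The use of (S2) for this purpose follows Alicki and Fannes (2004).

**Lemma S3.** There is a function $\omega(t)\to0$ as $t\downarrow0$ with the following property for all small $t$. Suppose $\mu'$ has overlap and its $O$-marginal $P'\ll P$ satisfies $\|P'-P\|_1\le t^2$. Then there is a confounder $\mu$ with strict overlap such that
$$
|\tau(\mu)-\tau(\mu')|\le\omega(t),\qquad
I_k(\mu)\le I_k(\mu')+\omega(t)\Big\{1+\sum_jI_j(\mu')\Big\}\quad\text{for all }k.
$$

*Proof.* Write $(A,H,N)=(A_K,H_K,N_K)$.

*Step 1: correct the outcome.* Given $(A,H)$, pass $Y$ through the kernel of a maximal coupling of $P'(dy\mid A,H)$ and $P(dy\mid A,H)$, without using $U$. Call the new law $\mu''$. The outcome changes with probability at most $\|P'-P\|_1$. The scores and $I_1,\dots,I_K$ are unchanged, and $I_{K+1}$ does not increase, by data processing. The $O$-marginal of $\mu''$ has a density $g(A,H)$ with respect to $P$, and $E_P|g-1|\le t^2$.

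*Step 2: extract a large component.* Let
$$\mathcal G=\{h:|g(a,h)-1|\le t\text{ for all }a\},\qquad w=(1-t)P(H\in\mathcal G).$$
Outside $\mathcal G$ we have $E_P(|g-1|\mid H)\ge t\epsilon_0/N$. Hence $P(H\notin\mathcal G)\le tN/\epsilon_0$, and $1-w=O(t)$. Define a probability measure $\mu_1$ by
$$w\,d\mu_1=(1-t)\,1(H\in\mathcal G)\,g^{-1}\,d\mu''.$$
Its $O$-marginal is $P(\cdot\mid H\in\mathcal G)$, and $w\mu_1\le\mu''$. By (S2),
$$wI_k(\mu_1)\le I_k(\mu')+\mathrm{ent}(w).\tag{S6}$$
The entries of its last score are at least $\{(1-t)/(1+t)\}\epsilon/N\ge(1-2t)\epsilon/N$.

*Step 3: restore overlap and the marginal.* Under $\mu_3$, let $U$ equal a new symbol, and let $O$ have law $\{P-wP(\cdot\mid H\in\mathcal G)\}/(1-w)$. Put $s=2t/(\epsilon_0-\epsilon)$ and
$$\mu=(1-s)w\,\mu_1+sw\,\mu_1^\sharp+(1-w)\mu_3.$$
The $O$-marginal of $\mu$ is $P$. At the new symbol, $e_K=\pi_K$. Elsewhere,
$$Ne_K(a)\ge(1-s)(1-2t)\epsilon+s\epsilon_0\ge\epsilon+2t(1-\epsilon)>\epsilon.$$
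Thus $\mu$ has strict overlap. The entropy of its three mixture weights tends to zero with $t$, so (S2), (S3) and (S6) give the bound on $I_k(\mu)$. Finally, $\|\mu-\mu'\|_1=O(t)$, and Lemma S1 gives the bound on $\tau(\mu)$. ∎

Let $\mathcal Q$ be the set of laws $Q$ of $O$ with strict overlap and finite $D(Q)=(D_1(Q),\dots,D_{K+1}(Q))$. Let $\mathcal Q_0$ contain those whose $C$-marginal is that of $P$. Every $Q\in\mathcal Q_0$ has finite relative entropy with respect to $P$, so $Q\ll P$. Also, $P\in\mathcal Q_0$.

**Lemma S4.** The functions $V_k$ are bounded and universally measurable. For every $Q\in\mathcal Q$,
$$\tau(Q)-\lambda^{\mathrm T}D(Q)-E_Qf\le E_QV_0(C).\tag{S7}$$
The supremum of the left side over $\mathcal Q_0$ equals $E_PV_0(C)$.

*Proof.* We have $\mathrm{KL}(z\|\pi_k)\le\log(N_k/\epsilon_0)$. The choice $q=p_k$, with $z$ the constant uniform extension of $e_{k-1}$, is feasible in (3). Boundedness follows by induction.

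For measurability, encode $(q,z)$ by the law $q(dm)z(m)(a)$ of $(M_k,A_k)$. These laws form a standard Borel space, and $z(m)$ has a version jointly Borel in the law and $m$. The feasible set and the relative entropy are Borel. Bounded upper semianalytic functions remain upper semianalytic after integration against a Borel kernel and after partial maximization over a Borel set. Such a maximization has a universally measurable $\delta$-optimal selector for every $\delta>0$ (Bertsekas and Shreve, 1978, Propositions 7.47, 7.48 and 7.50). Since $V_K$ is Borel, these facts apply at every step.

Let $Q\in\mathcal Q$ have scores $e_k$, and let $q_k$ be its law of $M_k$ given $H_{k-1}$. Expand the relative entropy of the law of $(A_k,M_k)$ given $H_{k-1}$ in two orders. This gives
$$D_k(Q)=E_Q\{\mathrm{KL}(q_k\|p_k)+\mathrm{KL}(e_k\|\pi_k)-\mathrm{KL}(e_{k-1}\|\pi_{k-1})\}.$$
The pair $(q_k,e_k)$ is almost surely feasible in (3). Therefore
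$$E_QV_{k-1}\ge E_QV_k-\lambda_kD_k(Q).\tag{S8}$$
The Gibbs variational formula,
$$\log\int\exp(g)\,dp=\sup_q\Big\{\int g\,dq-\mathrm{KL}(q\|p)\Big\},$$
gives
$$E_QV_K\ge\tau(Q)-E_Qf-\lambda_{K+1}D_{K+1}(Q).\tag{S9}$$
Combining (S8) and (S9) proves (S7).

For the last claim, draw $C$ from $P$. Successively use selectors $(q_k,z_k)$ that come within $\delta$ of $V_{k-1}$, draw $M_k\sim q_k$, and set $e_k=z_k(M_k)$. At each step, replace the selector by an almost surely equal Borel version. Then draw $A_K\sim e_K$, and draw $Y$ from the exponential tilt that gives equality in (S9).

The constraints in (3) show, by backward induction, that the $e_k$ are the scores of the resulting law $Q$. The selected relative entropies are bounded, so $Q\in\mathcal Q_0$. Each inequality (S8) is tight up to $\delta$. Let $\delta\downarrow0$. ∎

### A.2. Proofs of Theorems 1–3

**Proof of Theorem 1.**

(i) The vector $e_{1:k}$ is a function of $(H_k,U)$, so iterated expectation gives (a). At an exposure index, $H_k$ and $H_{k-1}$ carry the same information, which gives (b). Proposition 1 and data processing give $\tilde I\le I$.

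(ii) Disintegrate the admissible law. Let $q_k$ be the law of $M_k$ given $(H_{k-1},e_{1:k-1})$, and let $\mathsf K_k$ be the law of $e_k$ given $(H_k,e_{1:k-1})$. At a mediator index, condition (a) at $k$ and $k-1$ implies
$$\iint z\,\mathsf K_k(dz\mid m)\,q_k(dm)=e_{k-1}.$$
Finiteness of $\tilde I_k$ implies $q_k\ll p_k$ almost surely, so $q_k$ is atomless. Redefine $q_k=p_k$ on the exceptional null set.

Let $U=(\xi^1,\dots,\xi^K)$ consist of independent sequences of fair signs, independent of $C$. Construct new variables successively by drawing
$$M_k\sim q_k(\cdot\mid H_{k-1},e_{1:k-1})$$
with fresh randomness, and then setting
$$e_k=\Phi_k(H_{k-1},e_{1:k-1};M_k,\xi^k).$$
At a mediator index, $\Phi_k$ is supplied by Lemma S2. At an exposure index, it is any Borel representation of $\mathsf K_k$. Finally, draw $A_K\sim e_K$, and draw $Y$ from its admissible conditional law given $(A_K,H_K,e)$.

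The sequence $\xi^k$ is independent of $(H_k,e_{1:k-1})$, because it has not been used to generate these variables. Hence $e_k$ has conditional law $\mathsf K_k$, and $(H_K,e)$ has the prescribed law. By (a) at $k=K$, so does $(O,e)$.

We next check that the $e_k$ are the latent propensity scores for $U$. This holds at $k=K$ by construction. If it holds at $k$, then
$$\mathrm{pr}(A_{k-1}=\cdot\mid H_{k-1},U)=\int\Phi_k(H_{k-1},e_{1:k-1};m,\xi^k)^-\,q_k(dm)=e_{k-1}.$$
The last equality follows from (S4) at a mediator index and from (b) at an exposure index.

By construction, $M_k$ is independent of $U$ given $(H_{k-1},e_{1:k-1})$. Since $e_{1:k-1}$ is a function of $(H_{k-1},U)$,
$$I(M_k;U\mid H_{k-1})=I(M_k;e_{1:k-1}\mid H_{k-1}).$$
Proposition 1 gives $I_k=\tilde I_k$ for $k\le K$. The same argument for $Y$ gives $I_{K+1}=\tilde I_{K+1}$.

(iii) The description of the set follows from (i) and (ii). Consider all laws of $(O,e)$ with $O\sim P$ and $e\in\prod_k\Delta_k$. Give them the weakest topology that makes $E\,g(O,e)$ continuous for each bounded Borel $g$ that is continuous in $e$. Since $\prod_k\Delta_k$ is compact, this space of laws is compact (Castaing et al., 2004).

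Condition (a) says that
$$E[g(H_k,e_{1:k})\{1(A_k=a)-e_k(a)\}]=0$$
for all such $g$. Condition (b) says that $E\|e_k^--e_{k-1}\|_1=0$. Both are closed linear conditions. The functionals $EF_j(O,e)$ and $E\,\mathrm{KL}(e_k\|\pi_k)$ are continuous and linear.

The variational formula for relative entropy gives
$$
I(M_k;e_{1:k-1}\mid H_{k-1})=\sup_gE\left[g(H_k,e_{1:k-1})+1-\int\exp\{g(H_{k-1},m,e_{1:k-1})\}\,p_k(dm\mid H_{k-1})\right],
$$
where $g$ ranges over bounded continuous functions for a compatible Polish topology. This is a supremum of continuous affine functionals, so it is convex and lower semicontinuous. The same holds for $\tilde I_{K+1}$. The feasible laws therefore form a compact convex set, and its image is compact and convex. ∎

**Proof of Theorem 2.** We view a confounder as a decomposition of $P$ into a mixture. This is the concave-envelope method of Witsenhausen and Wyner (1975) and Kamenica and Gentzkow (2011); Dworczak and Kolotilin (2024) study its dual. Here Lemma S3 rules out a duality gap, and Lemma S4 evaluates the dual.

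For $\lambda\ge0$, let $\mathcal L(\lambda)$ be the supremum of $\tau-\lambda^{\mathrm T}I$ over confounders with finite $I$. In Steps 1 and 2, fix $\lambda>0$.

*Step 1: $\mathcal L(\lambda)\le B(\lambda,f)$.* Take a confounder with strict overlap and finite $I$. By (S1), almost every $Q_u$ belongs to $\mathcal Q$, and $E\,D(Q_U)=I$. Also, $\tau=E\,\tau(Q_U)$. Averaging (S7) gives $\tau-\lambda^{\mathrm T}I\le B(\lambda,f)$. Lemma S3, with $P'=P$ and $t\downarrow0$, extends this to confounders without strict overlap. This proves the validity statement of the theorem.

*Step 2: $\inf_fB(\lambda,f)\le\mathcal L(\lambda)$.* Put $G(Q)=\tau(Q)-\lambda^{\mathrm T}D(Q)$. Let $\mathcal K$ be the closed convex hull in $L^1(P)\times\mathbb R$ of
$$\{(dQ/dP,v):Q\in\mathcal Q_0,\ v\le G(Q)\}.$$

Suppose $(1,v)\in\mathcal K$. Then there are finite mixtures $P_n=\sum_uw_{nu}Q_{nu}$ such that
$$\|P_n-P\|_1\to0,\qquad\sum_uw_{nu}G(Q_{nu})\ge v-o(1).$$
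Let $\mu_n$ be the joint law of $O$ and the mixture label. By (S1),
$$\tau(\mu_n)-\lambda^{\mathrm T}I(\mu_n)\ge v-o(1).$$
Since $F$ is bounded and $\lambda>0$, the vectors $I(\mu_n)$ are bounded. Applying Lemma S3 to $\mu_n$ gives $\mathcal L(\lambda)\ge v$.

Consequently, $(1,v)\notin\mathcal K$ whenever $v>\mathcal L(\lambda)$. The Hahn–Banach theorem then gives $f\in L^\infty(P)$ and $\beta\in\mathbb R$ with
$$\sup_{(g,v')\in\mathcal K}\{\beta v'-E_P(gf)\}<\beta v-E_Pf.$$
Because $\mathcal K$ is unbounded below in $v'$, we have $\beta\ge0$. Because $(1,G(P))\in\mathcal K$, we have $\beta\ne0$. Rescale to $\beta=1$, and take a bounded Borel version of $f$. Lemma S4 yields
$$B(\lambda,f)=E_Pf+\sup_{Q\in\mathcal Q_0}\{G(Q)-E_Qf\}<v.$$
Let $v\downarrow\mathcal L(\lambda)$.

*Step 3: the information constraints.* Mix two confounders using a coin, and include the coin in $U$. The coin is independent of $O$, so both $\tau$ and $I$ mix linearly. Thus $\tau^+$ is concave. It is also bounded and nondecreasing. At $r>0$ it has a supergradient $\lambda\ge0$, and therefore
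$$\tau^+(r)=\lambda^{\mathrm T}r+\sup_{r'\ge0}\{\tau^+(r')-\lambda^{\mathrm T}r'\}=\lambda^{\mathrm T}r+\mathcal L(\lambda).$$
Adding $\delta>0$ to each coordinate of $\lambda$ does not increase $\mathcal L$. Apply Steps 1 and 2, and let $\delta\downarrow0$, to obtain (4).

With continuous mediators, Theorem 1 gives attainment. The compact sets of admissible laws with $\tilde I\le r+\delta\mathbf 1$ decrease to the set with $\tilde I\le r$. Hence $\tau^+(r+\delta\mathbf 1)\downarrow\tau^+(r)$ for every $r\ge0$. The right side of (4) lies between $\tau^+(r)$ and $\tau^+(r+\delta\mathbf 1)$, so (4) extends to the boundary. ∎

**Proof of Theorem 3.** The inequality $\tau^+(r)\le\tilde\tau+\sigma(r)$ follows from Theorem 2. Since $\sigma(tr)=t\sigma(r)$, it remains to show that the limit exists, is finite, and is at least $\sigma(r)$. Write
$$Z_k=\nabla_{e_k}F(O,\pi)-\gamma_k,\qquad\mathrm{Rem}(Q)=\tau(Q)-E_Q\varphi.$$
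Note that $E_P(Z_k\mid H_k)=0$ and $E_P\varphi=\tilde\tau$.

*Step 1: the limit is finite.* For any confounder, $E(e_k\mid H_k)=\pi_k$. Taylor expansion therefore gives
$$\tau-\tilde\tau=\sum_kE\{Z_k^{\mathrm T}(e_k-\pi_k)\}+O\Big(\sum_kE\|e_k-\pi_k\|_1^2\Big).$$
Let $d_k$ be the $L^1$ distance between the laws of $O$ given $(H_k,U)$ and given $H_k$. Both $e_k-\pi_k$ and $E(Z_k\mid H_k,U)$ are $O(d_k)$. Pinsker's inequality gives
$$Ed_k^2\le2I(O;U\mid H_k)\le2\sum_jI_j.$$
Thus $|\tau-\tilde\tau|$ is at most a constant times $\sum_jI_j$.

By concavity, $\{\tau^+(tr)-\tilde\tau\}/t$ increases to a finite limit $\ell(r)$ as $t\downarrow0$. The function $\ell$ is concave, nondecreasing and positively homogeneous, and it dominates $\tau^+-\tilde\tau$. A supergradient $\lambda\ge0$ at $r$ satisfies $\ell(r)=\lambda^{\mathrm T}r$ and $\ell(r')\le\lambda^{\mathrm T}r'$ for all $r'\ge0$. Hence every confounder with finite $I$ satisfies
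$$\tau-\tilde\tau\le\lambda^{\mathrm T}I.\tag{S10}$$

*Step 2: a rare stratum.* Let $Q$ have overlap and a bounded density with respect to $P$. For small $t$, the law $Q_t=(P-tQ)/(1-t)$ has density $1+O(t)$ uniformly. Its scores are $e_k^t=\pi_k+O(t)$, so it has overlap. Also, $D_k(Q_t)\le\mathrm{KL}(Q_t\|P)=O(t^2)$. Taylor expansion gives
$$\mathrm{Rem}(Q_t)=\sum_kE_{Q_t}\{Z_k^{\mathrm T}(e_k^t-\pi_k)\}+O(t^2)=O(t^2).$$
For the last equality, replacing $Q_t$ by $P$ changes the sum by $O(t^2)$ and makes it zero.

Apply (S10) to the two-valued confounder given by $P=tQ+(1-t)Q_t$. Its bias is $t\,\mathrm{Rem}(Q)+O(t^2)$, and $I=tD(Q)+O(t^2)$. Letting $t\downarrow0$ yields
$$\mathrm{Rem}(Q)\le\lambda^{\mathrm T}D(Q).\tag{S11}$$

*Step 3: truncation.* We extend (S11) to every $Q\in\mathcal Q_0$. Let $g$ be the conditional density of $Y$ under $Q$ relative to $P$. For $n\ge1$, replace $g$ by $g\,1(g\le n)+b_n$, where $b_n(A_K,H_K)$ is the removed conditional mass. By convexity, the new conditional relative entropy is at most
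$$\int_{g\le n}g\log g\,dP-(1-b_n)\log(1-b_n)\le\int g\log g\,dP+b_n,$$
where the integrals are over $Y$ given $(A_K,H_K)$. Moreover, $E_Qb_n\to0$.

Next, condition on the event that the density of $H_K$ relative to $P$ is at most $n$. Its probability $w_n$ tends to one. Call the resulting law $Q^n$. Its last score is unchanged, and its density with respect to $P$ is bounded. Applying (S1) with the indicator of this event as $U$ gives
$$w_nD_k(Q^n)\le D_k(Q)+E_Qb_n+\mathrm{ent}(w_n).$$
Since $\|Q^n-Q\|_1\to0$, Lemma S1 gives $\mathrm{Rem}(Q^n)\to\mathrm{Rem}(Q)$. Thus (S11) holds for $Q$.

Both sides of (S11) vanish at $Q=P$. Lemma S4 now gives $B(\lambda+\delta\mathbf 1,\varphi)=\tilde\tau$ for every $\delta>0$. Therefore $\sigma(r)\le\lambda^{\mathrm T}r=\ell(r)$. ∎

### A.3. Proofs of Propositions 1–4

**Proof of Proposition 1.** The pairs $(A_{k-1},X_k)$ and $(M_k,A_k)$ determine each other. Expanding their information about $U$ given $H_{k-1}$ in these two orders gives
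$$J_{k-1}+I_k=I(M_k;U\mid H_{k-1})+J_k.$$
The term $J_{k-1}\le\log N_{k-1}$ is finite and can be subtracted. ∎

**Proof of Proposition 2.** Fix $W=W_k$ and $p=p_k(\cdot\mid h)$. For $y\in\Delta_k^\circ$, let $\phi(y)$ be the supremum in (3) under the constraint $\int z\,dq=y$. It is bounded. The Gibbs formula and measurable selection give
$$\sup_y\{\phi(y)+\eta^{\mathrm T}y\}=\log\int\sup_z\exp\{W(m,z)+\eta^{\mathrm T}z\}\,p(dm).$$
This proves the inequality. Equality follows if $\phi$ is concave, since $\phi$ then has a supergradient at every point of the relatively open set $\Delta_k^\circ$.

Suppose $p$ is atomless. Take two pairs $(q_j,z_j)$, $j=1,2$, with finite relative entropies and densities $g_j=dq_j/dp$. The vector functions
$$v_j=\big(g_jz_j,\ g_jW(\cdot,z_j)-g_j\log g_j\big)$$
are $p$-integrable. For $t\in[0,1]$, Lyapunov's convexity theorem gives a set $S$ with $\int_Sv_j\,dp=t\int v_j\,dp$ for both $j$. Use $(g_1,z_1)$ on $S$ and $(g_2,z_2)$ outside $S$. The resulting density integrates to one, because the entries of each $z_j$ sum to one. Its mean score and objective are the corresponding convex combinations. Hence $\phi$ is concave. ∎

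**Proof of Proposition 3.** The models increase as $\epsilon$ decreases, and each is contained in the model with positive scores. Conversely, take a law $\mu$ in the latter model. Mixing it with the constant confounder, with small weight on the latter, changes $\tau$ arbitrarily little. We may therefore assume $I(\mu)<r$.

Let $\mu^s=(1-s)\mu+s\mu^\sharp$. Its $O$-marginal is $P$, and its last score is $(1-s)e_K+s\pi_K$. It thus has overlap with $\epsilon=s\epsilon_0$. By (S2) and (S3), $I(\mu^s)\le r$ for small $s$.

The law of $(H_K,U)$ does not depend on $s$, and all scores of $\mu^s$ converge to those of $\mu$ as $s\downarrow0$. Under $\mu^s$, the mean (1) is $E(w_sg_s)$, where $w_s$ is the product of score ratios and $g_s=E_{\mu^s}(Y\mid A_K=a,H_K,U)$. Each ratio has conditional mean one, so $Ew_s=Ew_0=1$. Scheffé's lemma gives $w_s\to w_0$ in $L^1$. Also, $g_s\to g_0$ boundedly. Thus $\tau(\mu^s)\to\tau(\mu)$. ∎

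**Proof of Proposition 4.** We may assume that $\kappa$ is finite. Define $\hat D_k$ using $\hat P$ as the reference law. For a confounder, (S1) gives $E\hat D_k(Q_U)=I_k+\kappa_k$. Under strict overlap, apply (S7) with reference law $\hat P$ and average over $U$. Lemma S3 removes strictness, as in Step 1 of the proof of Theorem 2. ∎

### A.4. Proofs of Corollaries 1–2

**Proof of Corollary 1.** For $s>0$, Theorem 2 applied to $-F$ gives
$$\tau^-(s\mathbf 1)=\sup_{\lambda,f}\Big\{-B^-(\lambda,f)-s\sum_k\lambda_k\Big\}.$$
This is positive exactly when $s<s^*$. Convert from $s$ to $\rho=1-\exp(-2s)$. ∎

**Proof of Corollary 2.**

(i) Randomization gives $e_1=\pi_1$ and $J_1=0$. Proposition 1 then gives $J_2\le I_2$, which proves one inclusion. Conversely, the scores of a confounder with $J_2\le r_2$ and $I_3\le r_3$ are admissible. Since $e_1$ is a function of $C$, their costs satisfy $\tilde I_1=0$, $\tilde I_2=J_2$ and $\tilde I_3\le r_3$. Theorem 1(ii) produces a confounder with the same $\tau$ and with $I=\tilde I$.

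(ii) Consider random points $(x,v)\in\mathcal T$ with $E\{(x,v)\mid M,C\}=(x_0,v_0)$. Assign to them the value
$$E\left\{\frac{(1-x)v}{x\,P(A=0\mid C)}\right\}$$
and the two nonnegative costs
$$E\{\mathrm{ent}(x_0)-\mathrm{ent}(x)\},\qquad E\{x_0\,\mathrm{ent}(v_0/x_0)-x\,\mathrm{ent}(v/x)\}.$$

A confounder yields such a point through $x=\mathrm{pr}(A=1\mid M,C,U)$ and $v=\mathrm{pr}(A=1,Y=1\mid M,C,U)$. By (1), its value is $\psi$. The first cost is $J_2\le I_2$. The second is the contribution of the arm $A=1$ to $I_3$.

Conversely, given such a random point, draw $A\sim\mathrm{Bernoulli}(x)$. Draw $Y\sim\mathrm{Bernoulli}(v/x)$ if $A=1$, and draw $Y$ from $P(\cdot\mid A=0,M,C)$ otherwise. Then $O\sim P$, and the scores $e_1=\pi_1$ and $e_2(1)=x$ are admissible. Here $\tilde I_1=0$, $\tilde I_2$ equals the first cost, and $\tilde I_3$ is at most the second. By Theorem 1(ii), the sharp bound is the largest value subject to the costs being at most $(r_2,r_3)$.

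The value and costs are linear in the law of $(M,C,x,v)$. The supergradient argument in the proof of Theorem 2 therefore applies, and the Lagrangian is
$$\tilde\psi+\lambda_2r_2+\lambda_3r_3+E\{\Gamma(x,v)-\Gamma(x_0,v_0)\}.$$
Given $(M,C)$, the largest mean of $\Gamma(x,v)$ subject to the mean constraint is $\mathrm{cav}\,\Gamma(x_0,v_0)$. Since $\Gamma$ is continuous on the compact set $\mathcal T$, a maximizing conditional law exists and can be selected measurably. This proves the formula. ∎
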